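\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\cost}{cost}

\title{All Optimal Partial $p$-Wasserstein Matchings on the Line\\ in (Nearly) $O(n\log n)$ Time and Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ red and $n$ blue points on the line, the optimal transport profile lists, for every $k$, the least $p$-Wasserstein cost of a matching with $k$ edges. Angrick et al.\ recently showed how to compute it for integer $p$ in $O(p\,n\log^2 n)$ time and $O(n\log n)$ space, while $O(n\log n)$ time suffices for full transport and for $p=1$. We show that the second logarithm is not needed. For integer coordinates whose $p$th powers fit in a constant number of machine words, we compute the profile and the optimal matchings exactly in $O(p\,n\log n)$ time. For arbitrary real coordinates, we compute them exactly in $O(p\,n\log n\,(\log\log n)^{O(1)})$ time, which for fixed $p$ is optimal up to the power of $\log\log n$. Both algorithms are deterministic and use $O(n)$ space. They rest on faster algorithms for a convolution whose summation limit follows a lattice path. Finally, for non-integer $p$, we obtain a $(1+\eps)$-approximation in near-linear time, with polylogarithmic dependence on $1/\eps$ and on the spread.
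\end{abstract}

\section{Introduction}

Partial optimal transport compares two distributions while leaving some of their mass in place, which makes it suitable for data with outliers. As the right amount of mass to move is rarely known in advance, one wants the optimal cost for all amounts at once~\cite{PRTZ}. For uniform distributions on $n$ red points $R$ and $n$ blue points $B$, this is a matching problem. A \emph{$k$-matching} is a set of $k$ disjoint red-blue pairs, and its cost is the sum of $|r-b|^p$ over these pairs. Let $C_k$ be the least cost of a $k$-matching. The sequence $C_1,\dots,C_n$ is the \emph{optimal transport profile} (OT-profile).

On the line, $C_n$ is found in $O(n\log n)$ time by sorting. Chapel and Tavenard~\cite{CT} obtained the entire OT-profile within the same bound for $p=1$, but their algorithm takes quadratic time for $p>1$. Angrick, Conradi, Csik\'os, Hastrich, Mittal, Nusser, Onak, and Raghvendra~\cite{Source} then used the fast Fourier transform (FFT) at each node of a range tree to achieve $O(p\,n\log^2 n)$ time and $O(n\log n)$ space for every $p\in\N$. Since then, exact Fourier transforms with $O(n(\log n)^{1-\delta})$ operations have been found~\cite{OpenAI}, currently with $\delta\approx0.003$~\cite{YL}. Substituting them into~\cite{Source} gives about $O(p\,n(\log n)^{1.997})$ time, the best previous bound that we know of. This leaves the following question.

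\emph{Does the OT-profile for $p>1$ require a higher power of $\log n$ than sorting?}

An example shows where the second logarithm comes from. Suppose the colors read $\mathtt{B}^m(\mathtt{BRR})^m$ from left to right, and number the points of each color from $0$. Matching the last $k$ points of the initial blue block together with the first $k$ triples costs $\sum_{a<2k}(r_a-b_{m-k+a})^p$. As $k$ varies, the index pairs in these sums fill a triangle, one side of which is parallel neither to an axis nor to the direction of summation. Thus, expanding the $p$th power does not give ordinary convolutions. The known remedy tiles the triangle with rectangles at $\Theta(\log n)$ scales and spends $\Theta(n\log n)$ time on each scale; see Funakoshi and Pape-Lange~\cite{FP}, and Ying and Fomel~\cite{YF} for the same approach to partial Fourier transforms. To do better, we have to share work between the scales.

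\subsection{Our Contribution.}

We answer the question in the negative, in two standard models. The \emph{word RAM} has unit-cost arithmetic (including multiplication and division), shifts, and Boolean operations on $w$-bit words, where $\log_2 n\le w\le n^{o(1)}$. The upper limit on $w$ serves only to absorb the time for preparing constants. The \emph{real RAM} has unit-cost exact arithmetic and comparisons, $O(\log n)$-bit integer registers, and, as usual for exact Fourier transforms, access to roots of unity. Points may coincide. We represent all optimal matchings by a sequence of $n$ pairs of points: for every $k$, matching the points of the first $k$ pairs in sorted order gives a minimum-cost $k$-matching.

\medskip\noindent{\bf Upper Bounds.}
Our main results are the following two theorems.

\begin{theorem}[Integer coordinates]\label{thm:word}
Let $B$ and $R$ consist of $n$ points each in $\{1,\dots,U\}$, where $U\ge2$, and let $p\in\N$ satisfy $U^p=2^{O(w)}$. On the word RAM, the OT-profile and optimal $k$-matchings for all $k$ can be computed exactly and deterministically in $O(p\,n\log n)$ time and $O(n)$ space.
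\end{theorem}

For fixed $p$, the hypothesis only says that each coordinate occupies $O(1)$ words.

\begin{theorem}[Real coordinates]\label{thm:real}
Let $B$ and $R$ consist of $n$ real points each, and let $p\in\N$. On the real RAM, the OT-profile and optimal $k$-matchings for all $k$ can be computed exactly and deterministically in $O(p\,n\log n\,(\log\log n)^{O(1)})$ time and $O(n)$ space.
\end{theorem}

Theorem~\ref{thm:real} uses the transform of~\cite{OpenAI} as a black box. With the classical FFT in its place, our proof gives $O(p\,n\log n\cdot2^{O(\sqrt{\log\log n})})$ time, which is still $p\,n(\log n)^{1+o(1)}$. Theorem~\ref{thm:word} uses only the classical FFT.

We keep the greedy framework of~\cite{CT,Source}, which needs the optimal matching costs of $O(n)$ \emph{balanced} intervals, that is, intervals with equally many red and blue points. The gain comes from the following replacement for the range tree of~\cite{Source}, which has size $O(n\log n)$ and query time $O(\log n)$.

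\begin{theorem}\label{thm:ds}
In the setting of either theorem above, and within its time and space bounds, we can build an array of $2n+1$ numbers such that the optimal matching cost of any balanced interval is the difference of two entries, indexed by the ranks of its endpoints.
\end{theorem}

We reduce the construction of this array to what we call \emph{prefix correlation}. In the Fourier domain, a band of consecutive scales of that problem splits into independent small instances. Recursing on them gives Theorem~\ref{thm:real}; this adapts van der Hoeven's approach to relaxed multiplication of power series~\cite{vdH}. Each level of the recursion loses a constant factor, so it cannot reach $O(n\log n)$. For Theorem~\ref{thm:word} we therefore split only into bands of $\Theta(\log w)$ scales and add two ingredients. First, we pass between bands without leaving the Fourier domain, by locally interpolating oversampled transforms. This idea is familiar from nonuniform FFTs and butterfly algorithms~\cite{DR,MB}. Second, we solve the small instances in constant time per entry and scale: whenever the length of a block doubles, we halve the bit length of the moduli, so that a block always fits in $O(1)$ words. The results are asymptotic, and we have not implemented the algorithms.

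The binomial expansion confines the algorithm of~\cite{Source} to integer $p$. Our data structure works for any convex cost of low rank, which lets us cover the remaining exponents approximately. The \emph{spread} of a point set is the ratio of its largest to its smallest nonzero distance.

\begin{theorem}[Real exponents]\label{thm:approx}
Fix a real $p\ge1$. Let $B\cup R$ have spread $\Delta$, and let $0<\eps\le1/2$. On a real RAM with $\exp$ and $\log$, we can compute $(1+\eps)$-approximations of all $C_k$, together with $k$-matchings of cost at most $(1+\eps)C_k$, in time $O(\log(1/\eps)\log(\Delta/\eps)\cdot n\log n\,(\log\log n)^{O(1)})$.
\end{theorem}

\noindent{\bf Lower Bounds.}
In Section~\ref{sec:lower} we note that real inputs require $\Omega(n\log n)$ operations even if they are given sorted. Hence the exponent of $\log n$ in Theorem~\ref{thm:real} is optimal. We do not know whether its power of $\log\log n$ can be removed.

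\section{A Linear-Size Data Structure for Balanced Intervals}\label{sec:ds}

We write $[N]=\{0,\dots,N-1\}$. Let an edge of length $t$ cost $f(t)$, where $f\colon[0,\infty)\to[0,\infty)$ is convex and nondecreasing. We say that $f$ has \emph{rank} $\rho$ if
\[
f(v-u)=\sum_{c\in[\rho]}\alpha_c(u)\beta_c(v)\qquad\text{for all }u\le v.
\]
For $p\in\N$, the function $t^p$ has rank $p+1$, with $\alpha_c(u)=\binom pc(-u)^c$ and $\beta_c(v)=v^{p-c}$.

Sort all $2n$ points, breaking ties arbitrarily, and identify them with their ranks $1,\dots,2n$. Let $r_0,\dots,r_{n-1}$ and $b_0,\dots,b_{n-1}$ be the red and blue coordinates in this order. For a balanced set $S$ of points, $\cost(S)$ denotes the least cost of a perfect matching of $S$. Since $t\mapsto f(|t|)$ is convex, it is attained by the \emph{sorted matching}, which pairs the $i$th red point of $S$ with the $i$th blue point of $S$. In particular, costs add up over balanced sets that lie one after another.

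\medskip\noindent{\bf The overall structure.}
For $0\le t\le2n$, let $i_t$ and $j_t$ count the red and the blue points among the first $t$ points, and put $d_t=n+j_t-i_t$. An interval $(t',t]$ is balanced exactly if $d_{t'}=d_t$. It is a \emph{chain} if, moreover, $t'$ is the last index before $t$ with this property. Define
\[
\Psi_t=\begin{cases}\Psi_{t'}+\cost((t',t])&\text{if there is a chain }(t',t],\\0&\text{otherwise.}\end{cases}
\]
The data structure is the array $\Psi_0,\dots,\Psi_{2n}$. Chains and their cumulative costs already appear in~\cite{CT}; the difficulty for $p>1$ is to compute the chain costs quickly.

\medskip\noindent{\bf Answering queries.}
Cutting a balanced interval $(t',t]$ at all indices where $d$ takes the value $d_t$ divides it into chains. Hence $\cost((t',t])=\Psi_t-\Psi_{t'}$.

\medskip\noindent{\bf Constructing the data structure.}
One scan finds all chains. Their costs come from the following problem.

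\begin{definition}[Prefix correlation]
An \emph{instance of order $\ell\ge1$} consists of $x\in\C^N$ and $y\in\C^{2N}$, where $N=2^\ell$, and a nonempty query set $Q\subseteq[N]^2$. The task is to compute
\[
G(i,d)=\sum_{a\in[i]}x_a\,y_{a+d}\qquad\text{for all }(i,d)\in Q.
\]
A \emph{path instance} is one in which $N$ is the least power of two above $2n$ and $Q=\{(i_t,d_t):0\le t\le2n\}$.
\end{definition}

\begin{lemma}\label{lem:reduce}
If $f$ has rank $\rho$, then $\Psi$ can be computed by solving $2\rho$ path instances one after another, with $O(\rho n)$ further operations and evaluations of the $\alpha_c,\beta_c$, and $O(n)$ further space.
\end{lemma}

\begin{proof}
For each $c\in[\rho]$, solve the path instance with $x_a=\alpha_c(r_a)$ and $y_{n+a}=\beta_c(b_a)$ for $a\in[n]$, and all other entries zero. Accumulate in $P_t$ the sum over $c$ of the answers to the query $(i_t,d_t)$. Consider a chain $(t',t]$ whose first point is red. Each of its prefixes has at least as many red as blue points, so in its sorted matching every red point precedes its partner. Therefore
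\[
\cost((t',t])=\sum_{a=i_{t'}}^{i_t-1}f(b_{a+d_t-n}-r_a)=P_t-P_{t'}.
\]
Exchanging $\alpha_c$ and $\beta_c$ handles the chains whose first point is blue.
\end{proof}

The next section proves the following lemma.

\begin{lemma}\label{lem:path}
A path instance can be solved in $O(n)$ space and
\begin{itemize}
\item $O(n\log n\,(\log\log n)^{O(1)})$ time on the real RAM, or $O(n\log n\cdot2^{O(\sqrt{\log\log n})})$ time using only the classical FFT;
\item $O(n\log n)$ time on the word RAM, if its entries are $O(w)$-bit integers.
\end{itemize}
\end{lemma}

Theorem~\ref{thm:ds} follows from these two lemmas. Indeed, we may assume that all coordinates are positive, and then the factors $\alpha_c,\beta_c$ of $t^p$ can be updated from $c$ to $c+1$ in constant time per point. In the setting of Theorem~\ref{thm:word}, they are integers of absolute value at most $(2U)^p=2^{O(w)}$.

\section{Computing Prefix Correlations}\label{sec:corr}

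Fix an instance of order $\ell$, and extend $y$ by zeros. We write $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$.

\medskip\noindent{\bf Cells and weights.}
For $0\le s\le\ell$, the \emph{cells of level $s$} are the elements of
\[
Q_s=\{(\lfloor i/2^s\rfloor,\lfloor d/2^s\rfloor):(i,d)\in Q\}.
\]
They form a quadtree with a single root at level $\ell$, and we assume that $Q$ is given by this tree. We measure running times by the \emph{weight}
\[
\|Q\|=\ell N+\sum_{s<\ell}q_s,\qquad\text{where }q_s=2^s|Q_s|.
\]
In a path instance, consecutive queries differ by at most one in each coordinate, so any $2^s$ consecutive queries meet at most four cells of level $s$. Thus $q_s\le4N$ and $\|Q\|=O(n\log n)$. Its quadtree has $O(n)$ nodes and can be built in $O(n\log n)$ time.

With a cell $(I,D)$ of level $s$, and $L=2^s$, we associate the vector
\[
g_{I,D}=\bigl(G(IL,\,DL+c)\bigr)_{c\in[L]}\in\C^L .
\]
The level will always be clear from the context. The vector of the root is zero, and the vectors of level $0$ are the desired answers.

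\medskip\noindent{\bf Splitting into bands.}
A \emph{band} is a pair of levels $s<s'$. Put $L=2^s$ and $m=2^{s'-s}$, and let
\[
\Phi_L=\bigl(\ee(ka/4L)\bigr)_{k\in[4L],\,a\in[L]}
\]
be the Fourier transform of a block of length $L$, padded to length $4L$. Let $x^A$ and $y^A$ be the $A$th blocks of length $L$ of $x$ and $y$. For $k$ modulo $4L$, define $\hat x_A(k)=(\Phi_Lx^A)(k)$ and
\begin{equation}\label{eq:yhat}
\hat y_A(k)=\frac1{4L}\sum_{a\in[2L]}y_{AL+a}\,\ee(-ka/4L)
=\frac{(\Phi_Ly^A)(-k)+\ee(-k/4)\,(\Phi_Ly^{A+1})(-k)}{4L}.
\end{equation}
Consider a cell $(I',D')$ of level $s'$ and a descendant $(I,D)=(mI'+u,\,mD'+v)$ of level $s$, where $u,v\in[m]$. Define $\eta_{I,D}\in\C^{4L}$ by
\begin{equation}\label{eq:eta}
\eta_{I,D}(k)=\sum_{A\in[u]}\hat x_{mI'+A}(k)\;\hat y_{m(I'+D')+A+v}(k).
\end{equation}
For fixed $(I',D')$ and $k$, computing~\eqref{eq:eta} for all these descendants is a prefix correlation instance of order $s'-s$ with queries $(u,v)$. Its quadtree is the part of the original tree between $(I',D')$ and level $s$. We call these the \emph{subinstances} of the band. For a vector $z$ whose length is divisible by $m$, let $z^{(v)}$ denote the $v$th of its $m$ equal blocks.

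\begin{lemma}\label{lem:band}
In this notation, $g_{I,D}=(g_{I',D'})^{(v)}+\Phi_L^{\top}\eta_{I,D}$.
\end{lemma}

\begin{proof}
For $c\in[L]$, orthogonality of the characters modulo $4L$ gives
\[
\sum_{k\in[4L]}\ee(kc/4L)\,\hat x_A(k)\,\hat y_{A'}(k)=\sum_{a\in[L]}x_{AL+a}\,y_{A'L+a+c}.
\]
Hence entry $c$ of $\Phi_L^\top\eta_{I,D}$ equals $\sum_{a=mI'L}^{IL-1}x_ay_{a+DL+c}=G(IL,DL+c)-G(mI'L,DL+c)$. The subtracted term is entry $vL+c$ of $g_{I',D'}$.
\end{proof}

\begin{lemma}\label{lem:cuts}
For every integer $1\le h\le\ell$, we can find in $O(\|Q\|)$ time levels $0=s_0<\dots<s_J=\ell$ with gaps at most $h$ such that $J\le3\ell/h$ and $\sum_{j\ge1}q_{s_j}\le\|Q\|/h$. The subinstances of the bands $(s_j,s_{j+1})$ have total weight at most $8\|Q\|$.
\end{lemma}

\begin{proof}
Divide $\{1,\dots,\ell-1\}$ into the $h$ residue classes modulo $h$, and let $s_1,\dots,s_{J-1}$ be the class with the least sum of the $q_s$. The gaps are at most $h$, and $J\le\ell/h+2$. Averaging and $q_\ell=N\le\ell N/h$ give the bound on the sum. A band $(s,s')$ has $4\cdot2^s$ subinstances for each cell of level $s'$, and their total weight is $4(s'-s)q_{s'}+4\sum_{\sigma=s}^{s'-1}q_\sigma$. Summed over the bands, each of these two terms contributes at most $4\|Q\|$.
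\end{proof}

\subsection{Real Inputs}

We use the following result: with exact complex arithmetic, $O(\log L)$-bit indexing, and one supplied root of unity, the discrete Fourier transform of any length $L$ can be computed deterministically in $O(L(\log L)^\theta)$ time, where $\theta=1-10^{-13}$. This bound includes all preparation~\cite[Section~1.1]{OpenAI}. Any constant $\theta<1$ would do.

\begin{lemma}\label{lem:realcorr}
On the real RAM, an instance of order $\ell\ge2$ can be solved in $O(\|Q\|(\log\ell)^{O(1)})$ time. Using only the classical FFT, it can be solved in $O(\|Q\|\,2^{O(\sqrt{\log\ell})})$ time.
\end{lemma}

\begin{proof}
Choose bands by Lemma~\ref{lem:cuts} and process them from the top. For a band $(s,s')$, compute the $O(m)$ block transforms needed by each cell of level $s'$, solve the subinstances recursively, and apply Lemma~\ref{lem:band} to each cell of level $s$. Apart from the recursive calls, this takes $O((q_s+q_{s'})(s+1)^\theta)$ time. The sum over all bands is $O(\|Q\|(1+\ell^\theta/h))$. Instances of bounded order are solved directly in constant time, and the instances at recursion depth $j$ have total weight at most $8^j\|Q\|$.

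For an instance of order $\ell'$, take $h=\lceil(\ell')^\theta\rceil$. Then the work per unit of weight is constant, and the order becomes bounded after $O(1+\log\log\ell)$ steps. This gives the first bound. For the classical FFT, where $\theta=1$, put $j_0=\lceil\sqrt{\log_2\ell}\rceil$ and take $h=\lceil\ell'/2^{j_0}\rceil$. The work per unit of weight is $O(2^{j_0})$ and the depth is at most $j_0$, which gives the second bound.
\end{proof}

\subsection{Integer Inputs}

We now prove a bound that is linear in the weight. We may assume that $w$ exceeds any given constant. An \emph{integral instance} has order $O(w)$, and the real and imaginary parts of its entries are $O(w)$-bit integers.

\medskip\noindent{\bf Small instances.}
We pack the residues of a whole block into one integer, so that one integer multiplication multiplies two blocks (Kronecker substitution). With the usual layout, the fields would have to be moved closer together whenever they shrink, which is too slow for us. Instead, we place them on a circle at multiples of a badly approximable angle, as in Fibonacci hashing~\cite[Section~6.4]{Knuth}. One layout then serves all levels.

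\begin{lemma}\label{lem:small}
After $w^{O(1)}$ preparation, every integral instance of order $h\le\frac13\log_2w$ can be solved exactly in $O(\|Q\|)$ time. The preparation depends only on $w$ and on the bound on the bit length of the entries.
\end{lemma}

\begin{proof}
Let $m=2^h\le w^{1/3}$. By bilinearity, we may assume that all entries are integers in $[2^\beta]$, where $w\le\beta=O(w)$. All values of $G$ are then below $2^{3\beta}$.

\emph{Moduli.} Put $T=m!\,2^{\lceil3\beta/m\rceil}$. The numbers $1+jT$ for $1\le j\le m$ are pairwise coprime: a prime dividing two of them does not divide $T$, so it divides the difference of their indices, which divides $T$. Their product exceeds $2^{3\beta}$. The bit length $\tau$ of the largest one satisfies $2m\le\tau=O(w/m)$. For $0\le s\le h$, divide these numbers into $2^s$ equal consecutive groups, and let $\mu_{s,\nu}$ be the product of group $\nu\in[2^s]$. Then
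\[
\mu_{s,\nu}<2^{\tau_s}\ \text{ for }\tau_s=\tau m/2^s,\qquad\text{and}\qquad\mu_{s,\nu}=\mu_{s+1,2\nu}\,\mu_{s+1,2\nu+1}\ \text{ for }s<h.
\]

\emph{Layout.} Let $W=105\tau m=O(w)$, $\kappa=\lfloor\sqrt2\,W\rfloor$, and $X=2^\kappa$. We compute modulo $2^W-1$, where additions and multiplications take constant time and multiplication by a power of two rotates the $W$ bits. If $a\ge1$ and $c$ is the integer nearest to $a\sqrt2$, then $|a\sqrt2-c|=|2a^2-c^2|/(a\sqrt2+c)\ge1/(4a)$. As $W\ge180m^2$, the distance from $a\kappa$ to $W\Z$ is therefore at least $W/(4a)-a\ge W/(5a)$ for $1\le a\le3m$.

Let $L=2^s$. It follows that the positions $a\kappa\bmod W$ with $-L<a<2L$ have pairwise circular distance at least $W/(15L)=7\tau_s$. A \emph{packed number of level $s$} is a residue
\[
\sum_{-L<a<2L}z_aX^a\bmod(2^W-1),\qquad z_a\in[2^{7\tau_s}].
\]
Its binary representation holds $z_a$ in the field of $7\tau_s$ bits starting at position $a\kappa\bmod W$. These fields are disjoint and do not cover all $W$ bits, so there is no ambiguity.

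If all $z_a<2^{3\tau_s}$, we can reduce all of them modulo a given $\mu<2^{\tau_s}$ in constant time by Barrett's method~\cite{Barrett}. Namely, let $\chi=\lceil2^{4\tau_s}/\mu\rceil$. Then $z_a\chi<2^{7\tau_s}$ and $0\le z_a\chi/2^{4\tau_s}-z_a/\mu<1/\mu$, so $\lfloor z_a\chi/2^{4\tau_s}\rfloor=\lfloor z_a/\mu\rfloor$. A multiplication by $\chi$, a mask, and a rotation thus produce all quotients. We multiply them by $\mu$ and subtract.

\emph{Upward pass.} For every level $s$, group $\nu$, and block $A$, we compute
\[
\mathsf x^{s,\nu}_A=\sum_{a\in[L]}(x_{AL+a}\bmod\mu_{s,\nu})X^{-a},\qquad
\mathsf y^{s,\nu}_A=\sum_{a\in[L]}(y_{AL+a}\bmod\mu_{s,\nu})X^{a}.
\]
At level $0$ these are the inputs. To obtain $\mathsf x^{s+1,\nu}_A$, reduce the fields of $\mathsf x^{s,\lfloor\nu/2\rfloor}_{2A}$ and $\mathsf x^{s,\lfloor\nu/2\rfloor}_{2A+1}$ modulo $\mu_{s+1,\nu}$, multiply the second result by $X^{-L}$, and add. For $\mathsf y$, use $X^L$ instead. Each level has $L$ groups and $O(m/L)$ blocks, so the pass takes $O(hm)$ time.

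\emph{Downward pass.} For every cell $(I,D)$ of level $s$ and every group $\nu$, we compute
\[
\mathsf g^{s,\nu}_{I,D}=\sum_{c\in[L]}\bigl(G(IL,DL+c)\bmod\mu_{s,\nu}\bigr)X^c .
\]
These are zero at the root. Let $(I,D)=(2I'+u,2D'+v)$ be a child of $(I',D')$. From $\mathsf g^{s+1,2\nu}_{I',D'}$ and $\mathsf g^{s+1,2\nu+1}_{I',D'}$, keep only the fields $vL,\dots,vL+L-1$ and multiply by $X^{-vL}$. Multiply the two results by the two Chinese remainder coefficients in $[\mu_{s,\nu}]$ and add them. This gives a packed number of level $s$ whose field $c$ is congruent to $G(2I'L,DL+c)$ modulo $\mu_{s,\nu}$. If $u=1$, we also add the fields $0,\dots,L-1$ of
\[
\mathsf x^{s,\nu}_{I-1}\cdot\bigl(\mathsf y^{s,\nu}_{I-1+D}+X^L\,\mathsf y^{s,\nu}_{I+D}\bigr).
\]
This product is a packed number of level $s$, since its exponents lie strictly between $-L$ and $2L$ and its coefficients are below $L2^{2\tau_s}$. Its field $c\in[L]$ is congruent to $G(IL,DL+c)-G((I-1)L,DL+c)$. All fields of the sum are below $(L+2)2^{2\tau_s}\le2^{3\tau_s}$, so one reduction yields $\mathsf g^{s,\nu}_{I,D}$.

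We spend constant time per cell and group, which is $O(q_s)$ for level $s$. At level $0$ the only modulus exceeds $2^{3\beta}$, so we obtain the exact answers. The moduli, masks, and other constants for all $h\le\frac13\log_2w$ can be computed in $w^{O(1)}$ time.
\end{proof}

\noindent{\bf Moving between bands.}
Bands of height $\Theta(\log w)$ are too numerous to afford fresh Fourier transforms in each of them. The next lemma merges the transforms of $m$ adjacent blocks at a cost per entry that does not depend on the length of the blocks.

\begin{lemma}\label{lem:merge}
Let $L$ and $m$ be powers of two, let $K\in\N$, and put $\epsilon=2(2/3)^K$. There is a $4mL\times4mL$ matrix $M$ with the following properties.
\begin{enumerate}
\item[(a)] All entries of $M(\Id_m\otimes\Phi_L)-\Phi_{mL}$ have absolute value at most $\epsilon$.
\item[(b)] In every row and every column of $M$, the absolute values sum to at most $2mK$.
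\item[(c)] Suppose that $m\le w$ and $K=O(w)$. Let $z$ be a vector of fixed-point numbers with $K$ fractional bits and $\|z\|_\infty\le V$, where $1\le V\le2^{O(w)}$. After $w^{O(1)}$ preparation, $Mz$ and $M^\top z$ can be computed in $O(mL\log w)$ time with error at most $(2mK)^{O(1)}V\epsilon$ per entry, where the exponent is an absolute constant.
\end{enumerate}
\end{lemma}

The matrix is constructed in Appendix~\ref{app:merge}. It carries the block transforms up the tree, and its transpose carries the partial results back down.

\begin{lemma}\label{lem:wordcorr}
On the word RAM, an integral instance can be solved exactly in $O(\|Q\|+w^{O(1)})$ time.
\end{lemma}

\begin{proof}
Let $h=\lfloor\frac13\log_2w\rfloor$. By Lemma~\ref{lem:small}, we may assume $\ell>h$. Choose bands by Lemma~\ref{lem:cuts}. We work with $K=Cw$ fractional bits, for a large integer constant $C$, and for each band we let $M$ be the matrix of Lemma~\ref{lem:merge}.
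\begin{enumerate}
\item \textbf{Transform the blocks.} For $L=2^{s_0},\dots,2^{s_{J-1}}$, approximate $\Phi_Lx^A$ and $\Phi_Ly^A$ for all blocks. This is trivial for $L=1$. Each further level is obtained from the previous one by applying $M$ to groups of $m$ consecutive transforms.
\item \textbf{Solve the subinstances.} Form their entries from these approximations, using~\eqref{eq:yhat}. Scale them by $2^K$, apply Lemma~\ref{lem:small}, and scale back. This approximates all vectors $\eta_{I,D}$.
\item \textbf{Accumulate.} Assign to the root the vector $\gamma=0\in\C^{4N}$. Going down the bands, in the notation of Lemma~\ref{lem:band}, compute
\begin{equation}\label{eq:gamma}
\gamma_{I,D}=(M^\top\gamma_{I',D'})^{(v)}+\eta_{I,D}\in\C^{4L}.
\end{equation}
For each cell of level $0$, output the Gaussian integer nearest to $\Phi_1^\top\gamma_{I,D}$.
\end{enumerate}
Step~1 takes $O(JN\log w)=O(\ell N)$ time. Step~2 takes $O(\|Q\|)$ time by Lemmas~\ref{lem:cuts} and~\ref{lem:small}. In Step~3 we apply $M^\top$ once per cell $(I',D')$, so a band $(s,s')$ takes $O(q_{s'}\log w+q_s)$ time. By Lemma~\ref{lem:cuts}, the total is again $O(\|Q\|)$.

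Transposing Lemma~\ref{lem:merge}(a) shows that $\Phi_L^\top(M^\top\gamma)^{(v)}$ is close to $(\Phi_{mL}^\top\gamma)^{(v)}$. Thus, up to small errors, the vectors $\Phi_L^\top\gamma_{I,D}$ obey the recurrence of Lemma~\ref{lem:band} for $g_{I,D}$. Each band enlarges values and errors by a factor $w^{O(1)}$, and there are $O(\ell/\log w)$ bands. Appendix~\ref{app:error} carries out this estimate and shows that the final error is at most $2^{O(w)}(2/3)^K$, with an implied constant independent of $C$. For large $C$ it is below $1/2$, so the output is exact.
\end{proof}

\subsection{Linear Space}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Let $\sigma=\lfloor\ell/2\rfloor$. We process the two bands $(\sigma,\ell)$ and $(0,\sigma)$ directly by Lemma~\ref{lem:band}, using classical FFTs. Since $q_s\le4N$, this takes $O(N\log N)$ time and $O(N)$ space apart from the subinstances, of which there are $4\cdot2^\sigma+4|Q_\sigma|=O(\sqrt N)$.

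Each subinstance has weight $O(\sqrt N\log N)$. In the upper band this follows from $2^s|Q_{\sigma+s}|\le4N/2^\sigma$. For the lower band, note that $t=2i_t+d_t-n$, so the queries in one cell of level $\sigma$ lie among $3\cdot2^\sigma$ consecutive queries of the path. They therefore meet at most $12\cdot2^{\sigma-s}$ cells of each level $s\le\sigma$.

We solve the subinstances one at a time by Lemma~\ref{lem:realcorr} or Lemma~\ref{lem:wordcorr}. Each takes $N^{1/2+o(1)}$ time, hence at most that much space, and the total time is as claimed.

On the word RAM, we perform the outer FFTs with $C'w$ fractional bits and scale the subinstances to make them integral. The $O(\sqrt N)$ roots of unity take $\sqrt N\,w^{O(1)}=O(N)$ time to prepare. Each FFT enlarges values and errors by a factor $N^{O(1)}$, and~\eqref{eq:eta} is a sum of at most $N$ products of numbers of size $2^{O(w)}$. The final error is thus $2^{O(w)-C'w}$, and rounding gives the exact answers for a large constant $C'$.
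\end{proof}

\section{An Algorithm for All $k$-Partial $p$-Wasserstein Distances}\label{sec:algo}

It remains to run the one-dimensional Hungarian algorithm of~\cite{CT} and~\cite[Section~3]{Source} on top of $\Psi$. We restate it for a general convex nondecreasing cost $f$, as Theorem~\ref{thm:approx} requires. Here $C_k$ refers to this cost.

\medskip\noindent{\bf Interval representation.}
Call a set $S$ of points \emph{closed} if each maximal run of consecutive ranks in $S$ is balanced. Points outside $S$ are \emph{free}. A \emph{candidate} is a pair of free points $u<v$ of opposite colors with no free point between them. For a candidate, the set $S\cup\{u,v\}$ is again closed, and its cost exceeds that of $S$ by
\begin{equation}\label{eq:key}
\cost((u-1,v])-\cost((u,v-1])=(\Psi_v-\Psi_{u-1})-(\Psi_{v-1}-\Psi_u).
\end{equation}

\begin{lemma}\label{lem:greedy}
Let $S$ be closed, with $|S|=2k<2n$ and $\cost(S)=C_k$. Then some candidate $u<v$ satisfies $\cost(S\cup\{u,v\})=C_{k+1}$.
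\end{lemma}

A short proof is given in Appendix~\ref{app:greedy}.

\medskip\noindent{\bf The algorithm.}
Start with $S=\emptyset$. Keep the free points in a doubly linked list and the candidates in a heap, with keys~\eqref{eq:key}. Repeat the following steps $n$ times.
\begin{enumerate}
\item \textbf{Augment.} Take a candidate $u<v$ of least key, output it, and add its key to the current cost.
\item \textbf{Update.} Remove $u$ and $v$ from the list and delete the candidates containing them. If their two outer neighbors exist and have opposite colors, insert this pair as a new candidate.
\end{enumerate}
By Lemma~\ref{lem:greedy} and induction, the points output in the first $k$ rounds form a closed set of cost $C_k$.

\medskip\noindent{\bf Running time.}
Given $\Psi$, the algorithm performs $O(n)$ heap operations and so takes $O(n\log n)$ time and $O(n)$ space. Together with Theorem~\ref{thm:ds}, this proves Theorems~\ref{thm:word} and~\ref{thm:real}.

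\medskip\noindent{\bf Real exponents.}
For non-integer $p$, we replace $t^p$ by a cost of low rank. Approximating powers by exponential sums is a standard technique~\cite{BM}. We choose an approximation that is itself convex, so that the algorithm remains exact for it.

\begin{lemma}\label{lem:surrogate}
Fix a non-integer $p>1$. For $\Delta\ge1$ and $0<\eps\le1/2$, there is a convex nondecreasing $f$ of rank $\rho=O(\log(1/\eps)\log(\Delta/\eps))$ with $t^p\le f(t)\le(1+\eps)t^p$ for all $t\in\{0\}\cup[1,\Delta]$. After $O(\rho)$ preparation, each of its factors $\alpha_c,\beta_c$ can be evaluated in constant time.
\end{lemma}

See Appendix~\ref{app:surrogate} for the proof. Scale the points so that the smallest nonzero distance is $1$. The $f$-cost of every matching then lies between its true cost and $1+\eps$ times that cost. Running the algorithm for $f$, with $\Psi$ computed by Lemmas~\ref{lem:reduce} and~\ref{lem:path}, proves Theorem~\ref{thm:approx}. Integer $p$ is already covered by Theorem~\ref{thm:real}.

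\section{Lower Bounds}\label{sec:lower}

Full transport takes linear time on sorted inputs. A standard argument shows that the OT-profile does not.

\begin{observation}
For fixed $p\in\N$, every algebraic computation tree that computes the OT-profile has depth $\Omega(n\log n)$, even if the points are given in sorted order.
\end{observation}

\begin{proof}
Given $t_0,\dots,t_{n-1}\in(0,1)$, let $r_i=3i$ and $b_i=3i+t_i$. The red point nearest to $b_i$ is $r_i$, so $C_k$ is the sum of the $k$ smallest values $t_i^p$. The differences $C_k-C_{k-1}$ list these values in order, and $O(n)$ further operations decide whether the $t_i$ are distinct. By Ben-Or's theorem~\cite{BenOr}, deciding membership in a subset of $\mathbb R^n$ with $Z$ connected components requires depth $\Omega(\log Z)-O(n)$. Here $Z=n!$.
\end{proof}

Thus, for fixed $p$, the complexity of the problem on real inputs is between $\Omega(n\log n)$ and $O(n\log n\,(\log\log n)^{O(1)})$. By Lemma~\ref{lem:reduce}, solving path instances with $O(n\log n)$ exact arithmetic operations would close this gap. The lower bound does not apply to the word RAM, and we do not claim that Theorem~\ref{thm:word} is optimal in that model.

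\appendix

\section{Omitted Proofs}

\subsection{Error Bound in the Proof of Lemma~\ref{lem:wordcorr}}\label{app:error}

All norms here are maximum norms, and all implied constants are independent of $C$. Let $\epsilon=2(2/3)^K\ge2^{-K}$. We may assume $w\ge C$, so that $K\le w^2$. By Lemma~\ref{lem:merge}(b) and~(c), there is $\Lambda=w^{O(1)}$, $\Lambda\ge2$, with the following properties. The matrices $M$ and $M^\top$ have operator norm at most $\Lambda$. Applying one of them in fixed point to a vector of norm at most $V$, where $V\ge1$, gives a vector of norm at most $\Lambda V$ that is within $\Lambda V\epsilon$ of the exact product. Since $J\le3\ell/h$, we have $\Lambda^J=2^{O(\ell)}$. Hence some $H=2^{O(w)}$ bounds $\Lambda^J$, $4N$, and all entries of the instance.

In Step~1, the computed vectors of level $s_j$ have norm at most $\Lambda^jH\le H^2$. Let $\delta_j$ be their largest deviation from the exact block transforms. Then $\delta_0=0$ and
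\[
\delta_{j+1}\le\Lambda\delta_j+NH\epsilon+\Lambda H^2\epsilon .
\]
The three terms account for the inherited error, for Lemma~\ref{lem:merge}(a), and for rounding. Thus $\delta_j\le H^{O(1)}\epsilon$ for all $j$.

In Step~2, each entry of $\eta_{I,D}$ is a sum of at most $N$ products of two numbers, each of size $H^{O(1)}$ and known up to an error $H^{O(1)}\epsilon$. The sum is evaluated exactly and rounded once. So the computed $\eta_{I,D}$ has norm $H^{O(1)}$ and error $H^{O(1)}\epsilon$.

In Step~3, let $\tilde\gamma$ denote the computed vectors. If those of one level have norm at most $V$, where $V\ge1$, then those of the next have norm at most $\Lambda V+H^{O(1)}$. Hence all of them have norm $H^{O(1)}$, and~\eqref{eq:gamma} holds in the form
\[
\tilde\gamma_{I,D}=(M^\top\tilde\gamma_{I',D'})^{(v)}+\eta_{I,D}+\xi,\qquad\|\xi\|\le H^{O(1)}\epsilon,
\]
with the exact $M$ and $\eta_{I,D}$. Put $E=M(\Id_m\otimes\Phi_L)-\Phi_{mL}$. Multiplying by $\Phi_L^\top$ and subtracting the identity of Lemma~\ref{lem:band} gives
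\[
\Phi_L^\top\tilde\gamma_{I,D}-g_{I,D}
=\bigl(\Phi_{mL}^\top\tilde\gamma_{I',D'}-g_{I',D'}\bigr)^{(v)}+\bigl(E^\top\tilde\gamma_{I',D'}\bigr)^{(v)}+\Phi_L^\top\xi .
\]
The last two terms have norm $H^{O(1)}\epsilon$, and the difference vanishes at the root. After $J\le H$ bands, the error at level $0$ is therefore at most $H^{O(1)}\epsilon=2^{O(w)}(2/3)^K$. All numbers that occur have $O(w)$ bits before the binary point and $O(K)$ bits after it. \qed

\subsection{Proof of Lemma~\ref{lem:greedy}}\label{app:greedy}

Let $\mathcal M$ be the sorted matching of $S$, and let $\mathcal M'$ be an optimal $(k+1)$-matching. Some component $P$ of $\mathcal M\oplus\mathcal M'$ is an augmenting path for $\mathcal M$. The costs of $\mathcal M\oplus P$ and $\mathcal M'\oplus P$ sum to $C_k+C_{k+1}$, and the latter is a $k$-matching. So the former is an optimal $(k+1)$-matching. Hence there are free points $u<v$ of opposite colors with $\cost(S\cup\{u,v\})=C_{k+1}$. Choose such a pair with $v-u$ minimal.

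Suppose that a free point $z$ lies between $u$ and $v$. After possibly reflecting the line and exchanging the colors, $u$ is red while $z$ and $v$ are blue. Since $S$ is closed, its parts $S_<$ and $S_>$ on the two sides of $z$ are balanced, and $C_k=\cost(S_<)+\cost(S_>)$. In the sorted matching of $S\cup\{u,v\}$, exactly one edge passes over $z$, and its left endpoint is red. Replace its right endpoint by $z$. This does not increase the cost, and it leaves a perfect matching of $S_<\cup\{u,z\}$ together with $|S_>|/2$ edges to the right of $z$. The latter edges cost at least $\cost(S_>)$, as otherwise they would form, with the sorted matching of $S_<$, a $k$-matching cheaper than $C_k$. Therefore
\[
\cost(S\cup\{u,z\})\le\cost(S_<\cup\{u,z\})+\cost(S_>)\le C_{k+1},
\]
contradicting the choice of $u$ and $v$. \qed

\subsection{Proof of Lemma~\ref{lem:surrogate}}\label{app:surrogate}

Implied constants may depend on $p$. Let $q=\lfloor p\rfloor\ge1$, and for $z\ge0$ put
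\[
F(z)=\int_0^\infty\frac{\max(z-u,0)^q}{q!}\,e^{-u}\,du=(-1)^{q+1}\Bigl(e^{-z}-\sum_{j=0}^q\frac{(-z)^j}{j!}\Bigr).
\]
The equality is Taylor's formula. The integral shows that $F$ is convex and nondecreasing, with $0\le F(z)\le\min(z^q,z^{q+1})$. Since $q<p<q+1$, the function $\psi(s)=e^{-ps}F(e^s)$ decays exponentially in both directions. Integrating by parts $q+1$ times gives its Fourier transform,
\[
\hat\psi(\xi)=\int_0^\infty F(z)\,z^{-p-\sqrt{-1}\,\xi-1}\,dz=(-1)^{q+1}\,\Gamma(-p-\sqrt{-1}\,\xi),
\]
which is $O(e^{-|\xi|})$ by Stirling's formula. Also $\hat\psi(0)>0$. By Poisson summation, for $0<h\le1$ and all real $s$,
\[
h\sum_{j\in\Z}\psi(s+jh)=\hat\psi(0)+O(e^{-2\pi/h}).
\]
Choose $1/h=C\log(1/\eps)$, and keep only the terms with $|jh|\le\ln\Delta+C\log(1/\eps)$. For a large constant $C$, the truncated sum lies within a factor $1\pm\eps/4$ of $\hat\psi(0)$ for all $s\in[0,\ln\Delta]$. Summing over the same $j$, define
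\[
f(t)=\frac{h}{(1-\eps/4)\hat\psi(0)}\sum_je^{-pjh}F(e^{jh}t)
=\frac{t^p}{(1-\eps/4)\hat\psi(0)}\cdot h\sum_j\psi(\ln t+jh),
\]
where the second expression is for $t>0$, and $\hat\psi(0)$ is a fixed constant of the algorithm. Then $f$ is convex and nondecreasing, $f(0)=0$, and $t^p\le f(t)\le(1+\eps)t^p$ on $[1,\Delta]$. It is a polynomial of degree $q$ plus $O(\log(1/\eps)\log(\Delta/\eps))$ multiples of functions $e^{-\lambda t}$. The polynomial has rank $q+1$, and $e^{-\lambda(v-u)}=e^{\lambda u}e^{-\lambda v}$ has rank one. \qed

\section{Merging Fourier Transforms}\label{app:merge}

This section proves Lemma~\ref{lem:merge}.

\medskip\noindent{\bf Interpolation.}
Let $\lambda_j(\alpha)=\prod_{i\ne j}(\alpha-i)/(j-i)$ be the Lagrange polynomials for the $2K$ nodes $1-K,\dots,K$. We need two estimates for $\alpha\in[0,1]$, and by symmetry it suffices to prove them for $\alpha\le1/2$. In that case $|\alpha-0|$ is the smallest of the numbers $|\alpha-i|$, so for every node $j$,
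\[
\prod_{i\ne j}|\alpha-i|\le\prod_{i\ne0}|\alpha-i|=(K-\alpha)\prod_{i=1}^{K-1}(i^2-\alpha^2)\le K!\,(K-1)!.
\]
As $\prod_{i\ne j}|j-i|=(K-1+j)!\,(K-j)!\ge K!\,(K-1)!$, we obtain
\[
|\lambda_j(\alpha)|\le1\qquad\text{and}\qquad\prod_i|\alpha-i|\le\tfrac12K!\,(K-1)!.
\]
Let $\varphi$ be a smooth complex function whose $2K$th derivative is bounded by $(\pi/2)^{2K}$. Applying the Lagrange remainder formula to its real and imaginary parts, and using $\binom{2K}K\ge4^K/(2K)$, gives
\begin{equation}\label{eq:lagrange}
\Bigl|\varphi(\alpha)-\sum_j\lambda_j(\alpha)\varphi(j)\Bigr|
\le\Bigl(\frac\pi2\Bigr)^{2K}\frac{K!\,(K-1)!}{(2K)!}
\le2\Bigl(\frac{\pi^2}{16}\Bigr)^K\le\epsilon .
\end{equation}

\noindent{\bf The matrix.}
Write a vector $z\in\C^{4mL}$ as $m$ blocks $z_0,\dots,z_{m-1}$, each indexed modulo $4L$. For $k=mk'+k''$ with $k'\in[4L]$ and $k''\in[m]$, define
\[
(Mz)(k)=\sum_{j=1-K}^K\lambda_j(k''/m)\sum_{A\in[m]}\ee(kA/4m)\,z_A(k'+j).
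\]
For~(a), fix a row $k$ and a column $AL+a$ with $a\in[L]$. The function $\varphi(\alpha)=\ee((k'+\alpha)a/4L)$ satisfies the derivative bound above. The entry of $M(\Id_m\otimes\Phi_L)$ is $\ee(kA/4m)\sum_j\lambda_j(k''/m)\varphi(j)$, and the entry of $\Phi_{mL}$ is $\ee(kA/4m)\,\varphi(k''/m)$. So~(a) follows from~\eqref{eq:lagrange}.

For~(b), each output is a sum of $2mK$ terms with coefficients of absolute value at most $1$. Each input also occurs in $2mK$ terms, one for each choice of $j$ and $k''$.

\medskip\noindent{\bf Evaluation.}
We apply $M$ in three stages. First, for each $k'\in[4L]$, one FFT of length $4m$ computes $Z_\nu(k')=\sum_A\ee(\nu A/4m)z_A(k')$ for all $\nu\in[4m]$. Second, for each $\nu$ we compute the cyclic correlation
\[
Z'_\nu(k')=\sum_{j=1-K}^K\lambda_j\bigl((\nu\bmod m)/m\bigr)\,Z_\nu(k'+j),\qquad k'\in[4L].
\]
If $L\le K$, we reduce the indices of the filter modulo $4L$ in advance and use FFTs of length $4L$. Otherwise we divide the outputs into windows of length at most $K$. Each window depends on fewer than $3K$ consecutive inputs and is computed by FFTs of length $O(K)$. In both cases each $\nu$ takes $O(L\log(2K))$ operations. Third, we read off $(Mz)(k)=Z'_{k\bmod4m}(k')$. For $M^\top$, we apply the transposed stages in reverse order: padding with zeros, correlations with the reversed filters, and FFTs of length $4m$. The total is $O(mL\log(2mK))=O(mL\log w)$ operations.

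The constants involved are roots of unity of order $O(m+K)$ and the Fourier transforms of the filters. They can be computed to $K$ fractional bits in $w^{O(1)}$ time. The computation has $O(\log(2mK))$ layers, in which every gate forms a linear combination of at most two values. All coefficients have absolute value at most $1$, except in the single layer that multiplies by the transformed filters, where they are at most $2K$. Hence all values are bounded by $(2mK)^{O(1)}V$. Each layer introduces a rounding error of at most $(2mK)^{O(1)}V2^{-K}$, and the remaining layers amplify it by a factor of at most $(2mK)^{O(1)}$. Since $2^{-K}\le\epsilon$, this proves~(c). \qed

\end{document}
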